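\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Res}{Res}
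\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Serre's problem for wildly ramified Brauer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the rational points of given height at which a finite group of Brauer classes vanishes, over a global function field whose characteristic may divide the order of the group. We prove Serre's upper bound with no restriction on the ramification. For all Brauer classes on affine space we show that the bound is sharp unless there is a local obstruction, and we obtain an asymptotic formula and equidistribution.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In \cite{Serre90}, Serre studied how often a Brauer class of order $2$ over $\QQ(x_1,\dots,x_n)$ specialises to zero. He proved that the proportion of such specialisations is bounded by a negative power of the logarithm of the height, with an exponent determined by the residues of the class, and he asked whether this bound is sharp. The question is now known as \emph{Serre's problem}. Loughran \cite{Loughran} formulated it for arbitrary finite groups of Brauer classes over number fields.

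In this paper, we study Serre's problem over a global function field $k$ of characteristic $p$, with constant field $\F_q$ and genus $g$. Here a class of order divisible by $p$ can be wildly ramified along a divisor. It then has no residue, so that even the exponent in Serre's bound is undefined. Moreover, $\Br\A^n_k$ is much larger than $\Br k$, whereas the two groups agree in characteristic zero.

Let $U\subseteq\PP^n_k$ be a dense open subset and let $\B\subseteq\Br U$ be a finite subgroup. Let $H(x)=\prod_v\max_i|x_i|_v$ be the usual height on $\PP^n(k)$. For $W\subseteq\prod_v\PP^n(k_v)$, we put
\[
N(\B,W,q^d):=\#\{x\in U(k)\cap W: H(x)=q^d,\ b(x)=0\text{ for all }b\in\B\}.
\]
We omit $W$ when it is the whole space. For a prime divisor $D$ of $\PP^n_k$ with local ring $\OO_D$, let $\B_D:=\B/(\B\cap\Br\OO_D)$, and define
\[
\Delta(\B):=\sum_D\Bigl(1-\frac1{|\B_D|}\Bigr).
\]
If $p\nmid|\B|$, then $\B_D$ is the group of residues along $D$ and $\Delta(\B)$ is the classical exponent. Our first result is Serre's bound for arbitrary ramification.

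\begin{theorem}\label{thm:upper}
For every dense open $U\subseteq\PP^n_k$ and every finite subgroup $\B\subseteq\Br U$, we have
\[
N(\B,q^d)\ll \frac{q^{(n+1)d}}{d^{\Delta(\B)}}.
\]
\end{theorem}

Our main result answers Serre's question for all classes on $U=\A^n_k$. For a place $v$, let
\[
Z_v:=\{x\in k_v^n: b(x)=0\text{ for all }b\in\B\},\qquad H_v(x):=\max(1,|x_1|_v,\dots,|x_n|_v).
\]
The set $Z_v$ is open and closed in $k_v^n$. If some $Z_v$ is empty, there is nothing to count. We call $W=\prod_vW_v$ \emph{basic} if each $W_v\subseteq\PP^n(k_v)$ is compact and open, and $W_v=\PP^n(k_v)$ for almost all $v$.

\begin{theorem}\label{thm:main}
Let $\B\subseteq\Br\A^n_k$ be a subgroup of finite order $m$, and suppose that $Z_v\neq\emptyset$ for all $v$. Let $W$ be basic. Then $\Delta(\B)=1-1/m$ and
\[
N(\B,W,q^d)=\frac{q^{(n+1)d}}{d^{1-1/m}}\Bigl(c(\B,W)+O\bigl(d^{-1}\bigr)\Bigr),
\]
where
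\[
c(\B,W)=\frac{m\,q^{n(1-g)}}{\Gamma(1/m)}\bigl(\log q\cdot\Res_{s=1}\zeta_k(s)\bigr)^{1/m}
\prod_v\Bigl(1-\frac1{q_v}\Bigr)^{1/m}\int_{Z_v\cap W_v}\frac{\mathrm dx}{H_v(x)^{n+1}}.
\]
The product converges absolutely. It is positive if every $Z_v\cap W_v$ is non-empty.
\end{theorem}

\begin{example}\label{ex:conic}
Let $p=2$, let $t\in k$ be a non-square, and let $f\in k[x]$ have odd degree and satisfy $f(0)=0$. The conic
\[
Y^2+YZ+f(x)Z^2=tT^2
\]
has a rational point exactly when the quaternion algebra $[f(x),t)$ splits. This class is not constant, by the proof of Lemma~\ref{lem:nonzero}. Hence the conic is soluble for $\sim c\,q^{2d}/\sqrt d$ elements $x\in k$ of height $q^d$, where $c>0$. There is no restriction on $q$ or on the size of $\deg f$.
\end{example}

In \S\ref{sec:ED}, we write the leading constant in terms of a Tamagawa measure $\tau_\B$ and deduce the following.

\begin{theorem}\label{thm:ED}
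Let $\B$ be as in Theorem~\ref{thm:main}, and let $W\subseteq\prod_v\PP^n(k_v)$ be a Borel set whose boundary has $\tau_\B$-measure zero. Then
\[
\lim_{d\to\infty}\frac{N(\B,W,q^d)}{N(\B,q^d)}=\frac{\tau_\B(W)}{\tau_\B(\prod_v\PP^n(k_v))}.
\]
In particular, the zero locus of any finite subgroup of $\Br\A^n_k$ satisfies the Hasse principle and weak approximation.
\end{theorem}

\begin{remark}
We do not prove that Theorem~\ref{thm:upper} is sharp for other open sets $U$.
\end{remark}

\subsection{Outline of the proof}
We detect the condition $b(x)=0$ at each place by characters. The main point, proved in \S\ref{sec:Brauer}, is that $x\mapsto b(x)$ is a polynomial map of abelian groups for every $b\in\Br\A^n_k$. Its top difference is multi-additive and killed by $p$, whatever the order of $b$, and so it is given by a differential form. We show that this top difference detects simple poles at almost all places. Weyl differencing then gives cancellation in the local character sums (\S\ref{sec:local}). Along any divisor, the wild part of a Brauer class is polynomial in the inverse of a local equation. Theorem~\ref{thm:upper} therefore follows by a sieve (\S\ref{sec:upper}).

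For Theorem~\ref{thm:main}, we fix the polar divisor of $x$, so that $x$ lies in a Riemann--Roch space. The local invariant at a pole depends on many Laurent coefficients of $x$, and the space is in general far too small for all of these to be independent. In \S\ref{sec:global} we use reciprocity to discard the condition at the largest pole. We then take differences along functions which have poles only there and at one further place, and this isolates a single local term. What remains is an Euler product, which we treat in \S\ref{sec:constant}.

\subsection{Existing results}
Over number fields, Loughran and Smeets \cite{LS} extended Serre's upper bound to general fibrations. Sharpness is known in special cases. These include diagonal conics, by Hooley \cite{Hooley} and Guo \cite{Guo}; algebraic classes on anisotropic tori, by Loughran \cite{Loughran}; classes on $\PP^1_\QQ$ ramified only at rational points, by Loughran and Matthiesen \cite{LM}; and certain products of conics, by Chan, Koymans and Rome \cite{CKR}. A prediction for the leading constant is given by Loughran, Rome and Sofos \cite{LRS}. All of these works are in characteristic zero, where every class has residues. We know of no earlier counting result for wildly ramified classes.

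The Brauer group of a polynomial ring in characteristic $p$ was studied by Knus, Ojanguren and Saltman \cite{KOS}. Kato \cite{Kato} attached a refined Swan conductor to a wild class, and Bright and Newton \cite{BN} used it to describe evaluation maps over $p$-adic fields. Our Lemma~\ref{lem:nonzero} is an elementary instance of their principle that the first variation of an evaluation map is the residue of a differential form.

\subsection{Notation and conventions}
For a place $v$ of $k$, we write $\OO_v\subseteq k_v$ for the valuation ring, $\F_v$ for the residue field and $q_v=|\F_v|$. The Haar measure on $k_v^n$ gives $\OO_v^n$ volume $1$. For a divisor $\fa$ of $k$, we write $L(\fa)$ for its Riemann--Roch space.

We fix $t\in k\setminus k^p$. The letter $S$ denotes a finite set of places containing the poles of $t$ and the zeros of $\mathrm dt$, and $\OO_S$ is the ring of $S$-integers. For $v\notin S$ we have $\OO_v=\F_v[[\pi]]$, where $\pi=t-t(v)$.

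The letter $\kappa$ denotes a variable finite field of characteristic $p$, and we put $\OO=\kappa[[\pi]]$ and $K=\kappa((\pi))$. We use throughout that $\Br\OO=0$, and that the evaluation of a Brauer class on $K$-points is locally constant. We write $e(\theta)=\exp(2\pi i\theta)$, and $\EE$ denotes an average. Implied constants may depend on $k$, $U$, $W$ and the Brauer classes under discussion, but never on $\kappa$, $v$ or $d$.

\section{Brauer classes on polynomial rings}\label{sec:Brauer}
\subsection{Preliminaries}
A \emph{framed ring} is a domain $A$ which is \'etale over a polynomial ring $\F_p[z_1,\dots,z_N]$ with $N\geq1$. For example, $\OO_S$ is framed by $z_1=t$. We frame a polynomial ring over $A$ by appending its variables to the list $z_1,\dots,z_N$.

An \emph{arc} is a homomorphism $y:A\to\OO$, and its \emph{centre} is the reduction $P:A\to\kappa$. The arc is \emph{standard} if $y(z_1)=z_1(P)+\pi$. By Hensel's lemma, the standard arcs with centre $P$ correspond to arbitrary choices of the coefficients $\xi_{ij}\in\kappa$ in
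\[
y(z_i)=z_i(P)+\sum_{j\geq1}\xi_{ij}\pi^j,\qquad 2\leq i\leq N.
\]
We give them the corresponding uniform probability measure.

For a Witt vector $a$ of length $r$ and a unit $u$, let $[a,u)$ be the cyclic class attached to $u$ and the Artin--Schreier--Witt character of $a$. We need the following standard facts.

\begin{lemma}\label{lem:facts}
\
\begin{enumerate}
\item Let $B$ be a regular domain of characteristic $p$. Then $\Br B$ injects into the Brauer group of the fraction field, and every class is represented by an Azumaya algebra. The kernel of evaluation at the origin, $\Br B[x_1,\dots,x_n]\to\Br B$, is $p$-primary torsion.
\item Let $B$ be a discrete valuation ring. A class over its fraction field lies in $\Br B$ if its image over the completed field lies in $\Br\widehat B$.
\item For framed rings $B$, and fields $B$ with a finite $p$-basis, there is a functorial surjection $\delta:\Omega^1_{B/\F_p}\to(\Br B)[p]$. If $\omega$ is closed, then $\delta(\omega)=\delta(C\omega)$, where $C$ is the Cartier operator. Over $K$ we have
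\[
\inv\delta(\omega)=\tfrac1p\Tr_{\kappa/\F_p}\Res\omega.
\]
\item Over a field with $p$-basis $u_1,\dots,u_l$, every class killed by $p^r$ has the form $\sum_i[a_i,u_i)$ with Witt vectors $a_i$ of length $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), see \cite[\S\S3.5, 4.2, 6.1]{CTS}. For (2), choose a representing algebra whose completion contains an Azumaya order, and intersect that order with the algebra. The map in (3) comes, up to sign, from the exact sequence of \'etale sheaves
\[
0\to\mathbb G_m\xrightarrow{p}\mathbb G_m\xrightarrow{\mathrm{dlog}}\Omega^1_{\mathrm{closed}}\xrightarrow{1-C}\Omega^1\to0,
\]
whose last two terms have no higher cohomology on an affine scheme. It sends $a\,\mathrm du/u$ to $[a,u)$; see \cite[\S9.2]{GS}. The invariant is given by Schmid's formula \cite[Ch.~XIV, \S5]{SerreLF}. Part (4) follows from (3) by induction on $r$, since a symbol of length $r-1$ is $p$ times a symbol of length $r$.
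\end{proof}

We also need a uniform version of local constancy. The proof follows the pattern of Quillen's dilation argument \cite{Quillen}.

\begin{lemma}\label{lem:constancy}
Let $B$ be an $\F_p$-algebra generated by $w_1,\dots,w_l$, and let $b$ be the class of an Azumaya algebra $\mathcal A$ which is free over $B$. There is a constant $C_0$ with the following property. If $j\geq1$ and $\gamma,\gamma':B\to K$ are homomorphisms with
\[
v(\gamma w_i)\geq-j,\qquad v(\gamma w_i-\gamma'w_i)\geq C_0j\qquad(1\leq i\leq l),
\]
then $b(\gamma)=b(\gamma')$.
\end{lemma}
\begin{proof}
The algebra $\mathcal A\otimes_{\F_p}\mathcal A^{\mathrm{op}}$ is free over $B\otimes_{\F_p}B$, and its restriction to the diagonal is a matrix algebra over $B$. As $B\otimes B\to B$ has a section, we can choose a basis which restricts to the matrix units. The structure constants and the coordinates of $1$ then differ from those of the matrix algebra by elements of the ideal generated by the $w_i\otimes1-1\otimes w_i$. If $C_0$ is large, these finitely many differences acquire positive valuation under $\gamma\otimes\gamma'$. The basis then spans an $\OO$-order whose reduction is a matrix algebra. Hence $b(\gamma)-b(\gamma')\in\Br\OO=0$.
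\end{proof}

\subsection{The degree of a Brauer class}
Let $A$ be framed, and let $x,h_1,h_2,\dots$ be $n$-tuples of variables. For $b\in\Br A[x]$, put
\[
\nabla^sb:=\sum_{I\subseteq\{1,\dots,s\}}(-1)^{s-|I|}\,b\Bigl(x+\sum_{i\in I}h_i\Bigr)\in\Br A[x,h_1,\dots,h_s].
\]

\begin{lemma}\label{lem:degree}
We have $\nabla^sb=0$ for all large $s$.
\end{lemma}
\begin{proof}
After subtracting $b(0)$, we may assume that $p^rb=0$. Suppose first that $r=1$, and write $b=\delta(\omega)$. The form $\omega$ is a polynomial in the $x_i$ and $\mathrm dx_i$, all of which are additive in $x$. Hence its high differences vanish.

If $r>1$, then by induction $p\nabla^sb=0$ for some $s$. We now apply the case $r=1$ to $\nabla^sb$, over the framed ring $A[h_1,\dots,h_s]$.
\end{proof}

\begin{definition}
The \emph{degree} of $b$ is the least $s\geq0$ with $\nabla^{s+1}b=0$. If $b$ has degree $s\geq1$, its \emph{leading form} is $\Theta_b:=\nabla^sb\neq0$.
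\end{definition}

The classes of degree $0$ are those in $\Br A$. Suppose that $b$ has degree $s\geq1$. The identity $\nabla^{s+1}b=0$ says that $\Theta_b$ is invariant under translation of $x$, so that $\Theta_b\in\Br A[h_1,\dots,h_s]$. Difference operators satisfy $\nabla_{h+h'}=\nabla_h+\nabla_{h'}+\nabla_h\nabla_{h'}$, so $\Theta_b$ is additive in each $h_i$. In particular, $p\Theta_b=0$.

\subsection{Non-degeneracy of the leading form}

\begin{lemma}\label{lem:nonzero}
Let $A$ be framed, let $h$ be a single variable, and let $\Theta\in(\Br A[h])[p]$ lie outside $\Br A$. Then, for some $\kappa$, there are a standard arc $y$ and an element $h_0\in K$ with $\Theta(y,h_0)\neq0$.
\end{lemma}
\begin{proof}
Grade the differential forms on $A[h]$ by $\deg h=\deg\mathrm dh=1$. Write $\Theta=\delta(\omega)$ and $\omega=\omega_0+\dots+\omega_l$, with $\omega_j$ homogeneous of degree $j$ and $l$ minimal. Then $l\geq1$. If $\omega_l$ were closed, we could replace it by $C\omega_l$, which is zero or has degree $l/p$. Hence $\mathrm d\omega_l\neq0$.

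Put $z_{N+1}=h$, and let $\iota_i$ be contraction with $\partial/\partial z_i$. As $\mathrm d\omega_l$ is a non-zero $2$-form, there is $i\geq2$ with $\iota_i\mathrm d\omega_l\neq0$. The tangent vectors with first coordinate $1$ span the tangent space. We can therefore choose a standard arc $\gamma=(y,u)$ of $A[h]$ such that
\[
\gamma^*(\iota_i\mathrm d\omega_l)=(\lambda+O(\pi))\,\mathrm d\pi,\qquad\lambda\in\kappa^*.
\]
Let $M=p^2$ and $L=lM-1$. For $c\in\kappa$, let $\gamma_c=(y_c,u_c)$ be the standard arc obtained by adding $\varepsilon=c\pi^L$ to the $i$-th coordinate of $\gamma$. For any form $\alpha=\sum_j a_j\mathrm dz_j$, Taylor's formula gives
\[
\gamma_c^*\alpha-\gamma^*\alpha\equiv\varepsilon\,\gamma^*(\iota_i\mathrm d\alpha)+\mathrm d\bigl(\varepsilon\,\gamma(a_i)\bigr)\pmod{\pi^{2L-1}\OO\,\mathrm d\pi}.
\]
Since $\pi^{-M}$ is a $p$-th power, the pull-back of $\omega$ to the point $(y_c,\pi^{-M}u_c)$ is $\sum_j\pi^{-jM}\gamma_c^*\omega_j$, and multiplication by $\pi^{-jM}$ preserves exact forms. We have $2L-1\geq lM$, and $L\geq jM$ for $j<l$. Thus
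\[
\Res\omega(y_c,\pi^{-M}u_c)=\Res\omega(y,\pi^{-M}u)+c\lambda.
\]
By Lemma~\ref{lem:facts}(3), the class $\Theta(y_c,\pi^{-M}u_c)$ is non-zero for some $c$.
\end{proof}

The element $h_0$ just constructed has a pole of high order. For additive classes, simple poles suffice.

\begin{proposition}\label{prop:nondeg}
Let $A$ be framed and let $b\in\Br A[x]$ have degree $s\geq1$. There are a power $Q$ of $p$ and a non-zero polynomial $G_b$ with coefficients in $A$, with the following property.

Let $|\kappa|>Q^2$, let $y$ be a standard arc, and let $h_1,\dots,h_{s-1}\in\OO^n$. Evaluate the coefficients of $G_b$ at the centre of $y$, and its variables at the $\xi_{ij}$ with $j<Q$ and at the first $Q$ Taylor coefficients of the entries of $h_1,\dots,h_{s-1}$. If the result is non-zero, then the homomorphism
\[
\pi^{-1}\OO^n\to\Br K,\qquad h\mapsto\Theta_b(y;h_1,\dots,h_{s-1},h)
\]
is non-zero.
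\end{proposition}
\begin{proof}
By additivity, $\Theta_b$ stays non-zero when $h_s$ is restricted to a suitable coordinate axis. Replace $A$ by $A[h_1,\dots,h_{s-1}]$. We then have a non-zero class $\Theta\in(\Br A[h])[p]$ which is additive in a single variable $h$. We seek a non-zero $G\in A[\xi_{ij}:j<Q]$ such that $G(y)\neq0$ implies $\Theta(y,\pi^{-1}\OO)\neq0$.

Write $\Theta=\delta(\omega)$, where $\omega$ has degree $l$, and choose a power $Q>l$ of $p$. For $a\in A$, Taylor's formula with Hasse derivatives expresses the coefficient of $\pi^j$ in $y(a)$ as a fixed polynomial over $A$ in the $\xi_{ij'}$ with $j'\leq j$. Hence there are $F_0,\dots,F_l\in A[\xi_{ij}:j<Q]$, independent of $\kappa$, such that
\[
\Res\omega(y,c/\pi)=\sum_{j=0}^lF_j(y)c^j\qquad(c\in\kappa).
\]
Since $\Theta(y,0)=0$, the trace of $F_0(y)$ vanishes. For $1\leq j\leq l$ with $p\nmid j$, put $G_j=\sum_{p^ij\leq l}F_{p^ij}^{Q/p^i}$. The trace is invariant under $p$-th powers, so
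\begin{equation}\label{eq:Gj}
\inv\Theta(y,c/\pi)=\frac1p\Tr_{\kappa/\F_p}\sum_{p\nmid j}G_j(y)(c^Q)^j.
\end{equation}
Suppose that some $G_j(y)\neq0$. Weil's bound for a polynomial of degree prime to $p$ gives
\[
\Bigl|\sum_{c\in\kappa}e(\inv\Theta(y,c/\pi))\Bigr|\leq(l-1)|\kappa|^{1/2}<|\kappa|,
\]
and so $\Theta(y,\pi^{-1}\OO)\neq0$. It remains to show that some polynomial $G_j$ is non-zero.

Assume the contrary. By \eqref{eq:Gj} and additivity, we have
\begin{equation}\label{eq:alldegenerate}
\Theta(y,\pi^{-1}\OO)=0\quad\text{for every $\kappa$ and every standard arc $y$.}
\end{equation}
The class $\Theta$ vanishes at $h=0$, so it lies outside $\Br A$. Take $y$ and $h_0$ as in Lemma~\ref{lem:nonzero}. By local constancy, we may assume that every $y(z_i)$ is a polynomial in $\pi$. Then $y(A)$ lies in a finite separable extension $k'\subseteq K$ of $\kappa(\pi)$, and $K$ is a completion of $k'$. Consider the homomorphism
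\[
\psi\bigl((h_w)_w\bigr)=\sum_w\inv_w\Theta(y,h_w)
\]
on the adeles of $k'$. It vanishes on $k'$ by reciprocity. At almost all places $w$, the map $y$ defines a standard arc, because $\mathrm d\pi$ has only finitely many zeros and poles. By \eqref{eq:alldegenerate} and local constancy, there are divisors $\fa$ of arbitrarily large degree such that $\psi$ vanishes on the adeles with poles bounded by $\fa$. By Riemann--Roch, these adeles and $k'$ generate the whole group. Hence $\psi=0$, which contradicts $\Theta(y,h_0)\neq0$.
\end{proof}

\section{Local character sums}\label{sec:local}
We use Weyl differencing in the following form. The passage to a subgroup is the monotonicity of analytic rank observed by Lovett \cite{Lovett}.

\begin{lemma}\label{lem:Weyl}
Let $V$ be a profinite abelian group, let $V'\subseteq V$ be an open subgroup, and let $s\geq1$. Let $\phi:V\to\QQ/\ZZ$ be locally constant, and suppose that its $s$-th difference is a multi-additive function $T(h_1,\dots,h_s)$, independent of the base point. Then
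\[
\Bigl|\EE_{x\in V}e(\phi(x))\Bigr|^{2^s}\leq\operatorname{Prob}\bigl(T(h_1,\dots,h_{s-1},V)=0\bigr),
\]
where $h_1,\dots,h_{s-1}$ are independent and uniform in $V'$.
\end{lemma}
\begin{proof}
Repeated use of the Cauchy--Schwarz inequality bounds the left-hand side by the average of $e(T)$ over $V^s$. The average over one variable $h_i$ is $1$ or $0$, according as $T$ does or does not vanish identically in that variable. It can only increase when $h_i$ is restricted to $V'$. We restrict $h_1,\dots,h_{s-1}$ in turn, and then average over $h_s$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $A$ be framed and let $b\in\Br A[x]$ lie outside $\Br A$. There are $\eta>0$ and $0\neq a\in A$ such that, for every $P:A\to\kappa$ with $a(P)\neq0$,
\[
\EE_y\ \EE_{x\in\pi^{-1}\OO^n}e(\inv b(y,x))\ll|\kappa|^{-\eta}.
\]
Here $y$ runs over the standard arcs with centre $P$.
\end{proposition}
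\begin{proof}
Let $s$ be the degree of $b$, and let $a$ be a non-zero coefficient of $G_b$. We may assume that $|\kappa|>Q^2$. For each $y$, apply Lemma~\ref{lem:Weyl} with $V=\pi^{-1}\OO^n$ and $V'=\OO^n$. By H\"older's inequality and Proposition~\ref{prop:nondeg}, the $2^s$-th power of the absolute value of the average is at most the probability that $G_b$ vanishes. At $P$, this is a non-zero polynomial of bounded degree in independent uniform elements of $\kappa$. The probability is $O(|\kappa|^{-1})$ by the Schwartz--Zippel lemma.
\end{proof}

\section{The upper bound}\label{sec:upper}
In this section we prove Theorem~\ref{thm:upper}. Let $\mathcal C$ be the smooth projective curve with function field $k$, and let $X=\PP^n\times\mathcal C$. We work on $X$, which is smooth over the perfect field $\F_p$. This allows us to include divisors that are not geometrically reduced over $k$.

\subsection{Evaluation near a divisor}
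Let $D$ be a prime divisor of $\PP^n_k$ outside $U$, and let $F$ be its function field. Choose a uniformiser $\varpi$ of $\OO_D$, and elements $z_1,\dots,z_n\in\OO_D$ lifting a separating transcendence basis of $F/\F_p$. Take a small affine neighbourhood $\Spec R\subseteq X$ of the generic point of $D$, lying over $\Spec\OO_S$. We may assume the following:
\begin{itemize}
\item $z_1,\dots,z_n,\varpi$ are \'etale coordinates on $R$, and the $z_i$ are units;
\item $A=R/\varpi R$ is a domain, which we frame by the $z_i$;
\item the generic fibre of $\Spec R[1/\varpi]$ lies in $U$, and each $b\in\B$ is represented by a free Azumaya algebra over $R[1/\varpi]$.
\end{itemize}
Put $Y_D=\Spec A$. The coordinates identify the $\varpi$-adic completion of $R$ with $A[[\varpi]]$. An arc $\gamma$ of $R$ with centre $P\in Y_D(\kappa)$ thus consists of an arc $y$ of $A$ and an element $\gamma(\varpi)\in\pi\OO$. We call $\gamma$ \emph{transversal} if $\gamma(\varpi)$ is a uniformiser. For $\chi\in H^1(A,\QQ/\ZZ)$, let $\chi(P)$ be the value of $P^*\chi$ at the Frobenius of $\kappa$.

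\begin{lemma}\label{lem:decomp}
After shrinking $\Spec R$, we can attach to each $b\in\B$ a character $\chi_b\in H^1(A,\QQ/\ZZ)$ and a class $b^w\in\Br A[x]$ in one variable, with $b^w(0)=0$, such that
\[
\inv b(\gamma)=\chi_b(P)+\inv b^w\bigl(y,\gamma(\varpi)^{-1}\bigr)
\]
for every transversal arc $\gamma$. Both $\chi_b$ and $b^w$ vanish if and only if $b\in\Br\OO_D$.
\end{lemma}
\begin{proof}
If $b\in\Br\OO_D$, we arrange that $b\in\Br R$ and take $\chi_b=0$ and $b^w=0$. Otherwise we treat the prime-to-$p$ and $p$-primary parts of $b$ separately. The first has a residue, which vanishes exactly when that part is unramified. By functoriality of residues, it gives the invariant on transversal arcs.

For the second, Lemma~\ref{lem:facts}(4) gives, after shrinking, an expression
\[
[a_0,\varpi)+\sum_{i=1}^n[a_i,z_i),\qquad a_i\in W_r(R[1/\varpi]).
\]
Put $x=1/\varpi$. By induction on $r$, we can write $a_i=a_i^-+a_i^0+a_i^+$ in $W_r(A((\varpi)))$, where the three terms have components in $xA[x]$, $A$ and $\varpi A[[\varpi]]$ respectively. The character of $a_i^+$ is trivial, by Hensel's lemma. The classes $[a_i^0,z_i)$ lie in $\Br A$ and vanish on arcs. On a transversal arc, the invariant of $[a_0^0,\varpi)$ is the value at $P$ of the character of $a_0^0$. We add this character to the prime-to-$p$ residue to obtain $\chi_b$.

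The remaining terms form a class
\[
b^w=-[a_0^-,x)+\sum_{i=1}^n[a_i^-,z_i)\in\Br A[x,x^{-1}].
\]
It vanishes over $F((x))$, again by Hensel's lemma. By Lemma~\ref{lem:facts}(2), it extends across the generic point of $x=0$, where it takes the value $0$. After shrinking $Y_D$, it therefore lies in $\Br A[x]$ and satisfies $b^w(0)=0$.

Finally, suppose that $\chi_b=0$ and $b^w=0$. Then both summands of $\chi_b$ vanish, as their orders are coprime. Hence $b$ is unramified over $F((\varpi))$, and $b\in\Br\OO_D$ by Lemma~\ref{lem:facts}(2).
\end{proof}

Put $\lambda_b(P)=e(\chi_b(P))$ if $b^w=0$, and $\lambda_b(P)=0$ otherwise. We shrink the $Y_D$ until they are pairwise disjoint and Proposition~\ref{prop:local} applies, at each of their points, to all the non-zero classes $b^w$.

\begin{lemma}\label{lem:disc}
There is $\eta>0$ with the following property. Let $v\notin S$, and let $P\in\PP^n(\F_v)$ lie on $Y_D$. Among the points of $\PP^n(\OO_v)$ reducing to $P$, those which are transversal and do not annihilate $\B$ have proportion
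\[
1-\frac1{|\B|}\sum_{b\in\B}\lambda_b(P)+O(q_v^{-\eta}).
\]
\end{lemma}
\begin{proof}
Take $\kappa=\F_v$. For an arc $\gamma$ with centre $P$, let $\phi_b(\gamma)=e(\inv b(\gamma))$ if $\gamma$ is transversal, and $\phi_b(\gamma)=0$ otherwise. This function is invariant under the $\kappa$-automorphisms of $\OO$.

Let $\tau\in R$ satisfy $\mathrm d\tau(P)\neq0$. The arcs for which $\gamma(\tau)-\tau(P)$ is a uniformiser have proportion $1-q_v^{-1}$. For each $j\geq2$, the automorphisms of $\OO/\pi^j$ act freely on the truncations of these arcs, and the arcs with $\gamma(\tau)=\tau(P)+\pi$ give a set of representatives. Hence the average of $\phi_b$ over the latter arcs is independent of $\tau$, up to $O(q_v^{-1})$.

For $\tau=t$, these arcs are the points of $\PP^n(\OO_v)$ reducing to $P$. For $\tau=z_1$, the arc $y$ is standard and $\gamma(\varpi)$ is uniform in $\pi\OO$. On transversal arcs, $\gamma(\varpi)^{-1}$ is then uniform in $\pi^{-1}\OO^*$, which has proportion $1-q_v^{-1}$ in $\pi^{-1}\OO$. By Lemma~\ref{lem:decomp} and Proposition~\ref{prop:local}, the average of $\phi_b$ is $\lambda_b(P)+O(q_v^{-\eta})$. The result follows from orthogonality of characters of $\B$.
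\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
Let $\Omega_v\subseteq\PP^n(\OO_v)$ be the union, over all $D$ and $P$, of the sets counted in Lemma~\ref{lem:disc}. Let $\omega_v$ be its proportion. There are $O(q_v^{n-1})$ points $P$, so $\omega_v\ll q_v^{-1}$. We discard finitely many places so that $\omega_v\leq1/2$. By Lemma~\ref{lem:constancy}, applied to $R[1/\varpi]$, the set $\Omega_v$ is defined modulo $\pi^Q$ for some $Q$ independent of $v$.

We claim that
\begin{equation}\label{eq:dimension}
\sum_{\deg v\leq M}\omega_v=\Delta(\B)\log M+O(1).
\end{equation}
A place of degree $j$ gives $j$ points of $\mathcal C(\F_{q^j})$, and all but $O(q^{j/2})$ points arise in this way. Taking $\eta\leq1/2$, we obtain
\[
\sum_{\deg v=j}\omega_v=\frac1{jq^{nj}}\sum_D\sum_{P\in Y_D(\F_{q^j})}\Bigl(1-\frac1{|\B|}\sum_{b\in\B}\lambda_b(P)\Bigr)+O(q^{-\eta j}).
\]
Let $\F_{q^f}$ be the constant field of $Y_D$, and let $\chi\in H^1(Y_D,\QQ/\ZZ)$. We apply the Chebotarev theorem for varieties over finite fields \cite[Ch.~9]{SerreNXp}. If $f\mid j$ and $\chi$ comes from a character of $\F_{q^f}$, it gives
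\[
q^{-nj}\sum_{P\in Y_D(\F_{q^j})}e(\chi(P))=f\zeta^{j/f}+O(q^{-j/2}),
\]
where $\zeta$ is a root of unity which equals $1$ only for $\chi=0$. In all other cases the left-hand side is $O(q^{-j/2})$. After dividing by $j$ and summing over $j\leq M$, we get $\log M+O(1)$ if $\chi=0$, and $O(1)$ otherwise. By Lemma~\ref{lem:decomp}, the classes with $\chi_b=0$ and $b^w=0$ have proportion $1/|\B_D|$ in $\B$. This proves \eqref{eq:dimension}.

A point of height $q^d$ is given by $n+1$ sections, with no common zero, of one of the $O(1)$ line bundles $\mathcal L$ of degree $d$ on $\mathcal C$. Choose $x\in H^0(\mathcal L)^{n+1}$ uniformly. Let $E_v$ be the event that $x$ is non-zero at $v$ and defines a point of $\Omega_v$. Put $\omega_v'=(1-q_v^{-n-1})\omega_v$ and $M=(d-2g)/(2Q)$. By Riemann--Roch, for any set of places of total degree at most $2M$, the events $E_v$ are independent with probabilities $\omega_v'$.

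We sieve by the places of degree at most $\epsilon d$, where $\epsilon>0$ is small and fixed. Selberg's sieve \cite[\S6.5]{IK} has no remainder term here. It bounds the probability that no $E_v$ occurs by $1/J$, where
\[
J=\sum_{T}\prod_{v\in T}\frac{\omega_v'}{1-\omega_v'}
\]
and $T$ runs over the sets of these places of total degree at most $M$.

Now include each of these places in a random set, independently and with probability $\omega_v'$. Then $J\prod_v(1-\omega_v')$ is the probability that this set has total degree at most $M$. The expected total degree is $\sum_v\omega'_v\deg v\ll\epsilon d$. So for small $\epsilon$ and large $d$ this probability is at least $1/2$, by Markov's inequality. By \eqref{eq:dimension},
\[
J^{-1}\leq2\prod_{\deg v\leq\epsilon d}(1-\omega_v')\ll d^{-\Delta(\B)}.
\]
As $|H^0(\mathcal L)|\ll q^d$, the theorem follows.\qed

\section{Global character sums}\label{sec:global}
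From now on, $\B$ and $W$ are as in Theorem~\ref{thm:main}. A non-zero element of $\Br k$ has a non-zero local invariant. As every $Z_v$ is non-empty, we have $\B\cap\Br k=0$. By purity \cite[\S3.7]{CTS}, a class in $\B$ that is unramified at the hyperplane at infinity lies in $\Br\PP^n_k=\Br k$. Hence $\Delta(\B)=1-1/m$.

Projective modules over $k[x]$ are free, by the Quillen--Suslin theorem \cite{Quillen}. We can therefore enlarge $S$ so that each $b\in\B$ is represented by a free Azumaya algebra over $\OO_S[x]$. We apply \S\S\ref{sec:Brauer}--\ref{sec:local} with $A=\OO_S$. The only standard arc centred at $v\notin S$ is the inclusion $\OO_S\subseteq\OO_v$.

Choose one power $Q$ of $p$ that works in Proposition~\ref{prop:nondeg} for all non-zero $b\in\B$. Enlarge $S$ again so that, for $v\notin S$, we have $q_v>Q^2$ and $W_v=\PP^n(k_v)$, and all non-zero coefficients of the $G_b$ are units at $v$. Put
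\[
Z_v(j):=\{x\in Z_v\cap W_v:H_v(x)=q_v^j\}.
\]
For $v\notin S$, Proposition~\ref{prop:local} and orthogonality give
\begin{equation}\label{eq:localvol}
Z_v(0)=\OO_v^n,\qquad\vol Z_v(1)=q_v^n\Bigl(\frac1m+O(q_v^{-\eta})\Bigr),
\end{equation}
for some $0<\eta\leq1/2$. By Lemma~\ref{lem:constancy}, and since $W$ is basic, there is an integer $C_1\geq1$ such that, for all $v$ and $j$,
\begin{equation}\label{eq:period}
Z_v(j)+h=Z_v(j)\quad\text{whenever }\min_iv(h_i)\geq C_1(j+1).
\end{equation}

For an effective divisor $\fd=\sum_vd_vv$, put
\[
N(\fd):=\#\{x\in k^n:x\in Z_v(d_v)\text{ for all }v\},\qquad V(\fd):=\prod_v\vol Z_v(d_v).
\]
Both quantities are $O(q^{n\deg\fd})$, and $N(\B,W,q^d)=\sum_{\deg\fd=d}N(\fd)$. Our aim in this section is to compare them.

\subsection{Typical polar divisors}
Let $\deg\fd=d$, and let $T$ be the set of places in $\fd$ of degree greater than $d^{1/4}$. We call $\fd$ \emph{typical} if
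\begin{enumerate}
\item $d_v=1$ for all $v\in T$;
\item $\sum_{v\notin T}d_v\deg v\leq d^{1/2}$;
\item some $v_0\in T$ has degree greater than $d^{3/4}$.
\end{enumerate}
In what follows, $c$ denotes a positive constant which may change from line to line.

\begin{lemma}\label{lem:typical}
All but $O(q^d\exp(-cd^{1/4}))$ effective divisors of degree $d$ are typical.
\end{lemma}
\begin{proof}
There are $O(q^j)$ effective divisors of degree $j$. Hence (1) fails for $O(q^{d-d^{1/4}})$ divisors. Let $y\geq3$. By Rankin's trick, the number of $\fd$ whose part supported on places of degree at most $y$ has degree at least $z$ is
\[
\ll q^d\exp(-z/y)\prod_{\deg v\leq y}\bigl(1-\exp(\deg v/y)q_v^{-1}\bigr)^{-1}\ll q^d\exp(-z/y)\,y^{O(1)}.
\]
For (2) and (3), take $(y,z)=(d^{1/4},d^{1/2})$ and $(d^{3/4},d)$ respectively.
\end{proof}

\subsection{Jets of global sections}
A Riemann--Roch space may be too small to surject onto $\OO_v/\pi^Q$. Nevertheless, its image does not concentrate on a hypersurface. To see this, we vary a function by $Q$-th powers, a device akin to that of Sawin and Shusterman \cite{SS}.

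\begin{lemma}\label{lem:jets}
There is a constant $C_2$ with the following property. Let $v\notin S$ and $0\leq y<\deg v$. Let $\fa$ be a divisor whose support avoids $v$, with $\deg\fa\geq Qy+C_2$. Let $G$ be a non-zero polynomial over $\F_v$ in the coordinates of $(\OO_v/\pi^Q)^l$. Then the proportion of $h\in L(\fa)^l$ with $G(h)=0$ is $O(q^{-y}\deg G)$.
\end{lemma}
\begin{proof}
Choose an effective divisor $\fb$ supported on $S$ with $y-O(1)\leq\deg\fb\leq y$. Then $|L(\fb)|\gg q^y$, and $L(\fb)$ injects into $\F_v$. Let $(t)_\infty$ be the polar divisor of $t$. For suitable $C_2$, the divisor $\fa-Q\fb-Q(t)_\infty$ has degree at least $2g$. Its Riemann--Roch space therefore contains a function $\gamma$ which is a unit at $v$. The functions
\[
\gamma\sum_{j=0}^{Q-1}t^ju_j^Q,\qquad u_j\in L(\fb),
\]
lie in $L(\fa)$. Adding independent random functions of this form to the entries of $h$ does not change the distribution of $h$.

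The elements $\gamma t^j$ form an $\F_v$-basis of $\OO_v/\pi^Q$, and $u_j^Q$ reduces to the scalar $u_j(v)^Q$. So for each fixed $h$, the new value of $G$ is a non-zero polynomial of degree $\deg G$ in $lQ$ independent variables. Each variable is uniform on a set of size $|L(\fb)|$, and the Schwartz--Zippel lemma applies.
\end{proof}

\subsection{Counting points with a given polar divisor}

\begin{proposition}\label{prop:global}
If $\fd$ is typical of degree $d$, then
\[
N(\fd)=m\,q^{n(1-g)}V(\fd)+O\bigl(q^{nd}\exp(-cd^{1/4})\bigr).
\]
\end{proposition}
\begin{proof}
We may assume that $d$ is large, so that $T\cap S=\emptyset$. Let $\Sigma$ consist of $S$ and the places in $\fd$ outside $T$. Put
\[
\fe=\sum_{v\in\Sigma}C_1(d_v+1)v,\qquad f(x)=\prod_{v\in\Sigma}\mathbf 1_{Z_v(d_v)}(x).
\]
Then $\deg\fe\ll d^{1/2}$, and $f$ is periodic modulo $\fe$ by \eqref{eq:period}.

The points counted by $N(\fd)$ lie in $L(\fd)^n$. At most $O(dq^{nd-d^{1/4}})$ elements of this space are integral at some place of $T$. Up to this error, $N(\fd)$ equals
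\[
N'=\sum_{x\in L(\fd)^n}f(x)\prod_{v\in T}\mathbf 1_{Z_v}(x).
\]
If $f(x)=1$, then $x\in Z_v$ for all $v\notin T$. By reciprocity, the condition at $v_0$ follows from the conditions at the places of $T'=T\setminus\{v_0\}$. Detecting these by characters, we obtain
\begin{equation}\label{eq:expand}
N'=m^{-|T'|}\sum_{\mathbf b\in\B^{T'}}\mathcal S(\mathbf b),\qquad
\mathcal S(\mathbf b)=\sum_{x\in L(\fd)^n}f(x)\,e\Bigl(\sum_{v\in T'}\inv_vb_v(x)\Bigr).
\end{equation}

Consider first $\mathbf b=0$. The divisor $\sum_{v\in T}v-\fe$ has degree greater than $2g-2$. So by Riemann--Roch,
\[
\mathcal S(0)=q^{n(1-g)}\prod_{v\in\Sigma}\vol Z_v(d_v)\prod_{v\in T}q_v^n.
\]
We have $|T'|=|T|-1$ and $|T|\leq d$. By \eqref{eq:localvol}, this term contributes
\[
m\,q^{n(1-g)}V(\fd)\bigl(1+O(dq^{-\eta d^{1/4}})\bigr)
\]
to \eqref{eq:expand}. It now suffices to prove that $\mathcal S(\mathbf b)\ll q^{nd}\exp(-cd^{1/4})$, uniformly for $\mathbf b\neq0$.

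Choose $v_1\in T'$ such that $b=b_{v_1}$ has the largest degree $s$ among the $b_v$. As $\B\cap\Br k=0$, we have $s\geq1$. Put
\[
V=L(v_0+v_1-\fe)^n,\qquad V'=L(v_0-\fe)^n.
\]
The function $f$ is constant on each coset of $V$ in $L(\fd)^n$. Fix such a coset, and let $\phi(x)=\sum_{v\in T'}\inv_vb_v(x)$ on it.

Every $b_v$ has degree at most $s$, so $\nabla^sb_v$ is independent of $x$ and may be evaluated at $x=0$. Elements of $V$ are integral at each $v\in T'\setminus\{v_1\}$, and hence these places contribute nothing to the $s$-th difference of $\phi$. That difference is therefore
\[
\inv_{v_1}\Theta_b(h_1,\dots,h_s),\qquad h_1,\dots,h_s\in V.
\]

Let $h_1,\dots,h_{s-1}\in V'$. These vectors are integral at $v_1$, so the expression above depends only on $h_s$ modulo $\OO_{v_1}^n$. Since $\deg(v_0-\fe)>2g-2$, the group $V$ surjects onto $\pi^{-1}\OO_{v_1}^n/\OO_{v_1}^n$. By Proposition~\ref{prop:nondeg}, the expression can vanish for all $h_s\in V$ only if $G_b(h_1,\dots,h_{s-1})=0$ in $\F_{v_1}$.

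We apply Lemma~\ref{lem:jets} at $v_1$, with $\fa=v_0-\fe$ and $y=d^{1/4}$. This is allowed because $\deg\fa\geq d^{3/4}-O(d^{1/2})$. It shows that $G_b$ vanishes with probability $O(q^{-d^{1/4}})$. (If $s=1$, then $G_b$ is a non-zero constant and the probability is $0$.) By Lemma~\ref{lem:Weyl}, the average of $e(\phi)$ over the coset is $O(q^{-d^{1/4}/2^s})$. As $s$ is bounded in terms of $\B$, summing over the cosets completes the proof.
\end{proof}

\section{The leading constant}\label{sec:constant}
We now prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:typical} and Proposition~\ref{prop:global},
\begin{equation}\label{eq:tovolume}
N(\B,W,q^d)=m\,q^{n(1-g)}\sum_{\deg\fd=d}V(\fd)+O\bigl(q^{(n+1)d}\exp(-cd^{1/4})\bigr).
\end{equation}
The generating series of the volumes has an Euler product:
\[
F(u):=\sum_{\fd}V(\fd)\Bigl(\frac{u}{q^{n+1}}\Bigr)^{\deg\fd}=\prod_vF_v(u^{\deg v}),\qquad
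F_v(w)=\sum_{j\geq0}\frac{\vol Z_v(j)}{q_v^{(n+1)j}}w^j.
\]
Since $\vol Z_v(j)\leq q_v^{nj}$, the series $F_v$ converges for $|w|<q_v$, and
\[
F_v(1)=\int_{Z_v\cap W_v}H_v(x)^{-n-1}\,\mathrm dx.
\]
For $v\notin S$ and $|w|\leq q_v^{1/2}$, the estimate \eqref{eq:localvol} gives
\[
F_v(w)\Bigl(1-\frac w{q_v}\Bigr)^{1/m}=1+O\bigl(q_v^{-1-\eta}|w|+q_v^{-2}|w|^2\bigr).
\]
The product of these factors, with $w=u^{\deg v}$, therefore converges absolutely and locally uniformly for $|u|<q^\eta$.

Let $\mathcal Z(u)=\prod_v(1-u^{\deg v}/q_v)^{-1}$, so that $\mathcal Z(q^{1-s})=\zeta_k(s)$. By the Riemann hypothesis for curves, $(1-u)\mathcal Z(u)$ is holomorphic and non-zero for $|u|<q^{1/2}$. Its value at $u=1$ is $\rho_k:=\log q\cdot\Res_{s=1}\zeta_k(s)$. Hence
\[
F(u)=(1-u)^{-1/m}\Psi(u),
\]
where $\Psi$ is holomorphic for $|u|<q^\eta$ and
\[
\Psi(1)=\rho_k^{1/m}\prod_v(1-q_v^{-1})^{1/m}F_v(1).
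\]
By Darboux's method \cite[Ch.~VI]{FS}, the coefficient of $u^d$ in $F$ is
\[
\frac{\Psi(1)}{\Gamma(1/m)}\,d^{1/m-1}+O(d^{1/m-2}).
\]
Inserting this in \eqref{eq:tovolume} gives the asymptotic formula. Finally, $Z_v\cap W_v$ is open, so $F_v(1)>0$ whenever this set is non-empty. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Equidistribution}\label{sec:ED}
\subsection{The Tamagawa measure}
Let $\tau_{\B,v}$ be the measure $\mathbf 1_{Z_v}(x)H_v(x)^{-n-1}\mathrm dx$ on $k_v^n$, extended by zero to $\PP^n(k_v)$. By \S\ref{sec:constant},
\[
\tau_\B:=q^{n(1-g)}\rho_k^{1/m}\prod_v(1-q_v^{-1})^{1/m}\tau_{\B,v}
\]
is a finite non-zero measure on $\prod_v\PP^n(k_v)$. For basic $W$, the constant in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:tamagawa}
c(\B,W)=\frac{|\B|\,\tau_\B(W)}{\Gamma(1-\Delta(\B))}.
\end{equation}

\subsubsection{Comparison with number fields}
The expression \eqref{eq:tamagawa} has the shape found by Loughran \cite{Loughran} and predicted in \cite{LRS}. The factor $|\B|$, which came from reciprocity, plays the role of the order of the subordinate Brauer group modulo constants.

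The exponent, however, cannot be read off from the Galois action on components of fibres, as it is in \cite{LS}. Take $f(x)=x$ in Example~\ref{ex:conic}. Putting $\varpi=1/x$ and rescaling $Z$, we obtain the model
\[
Y^2+\varpi YZ+\varpi Z^2=tT^2
\]
at infinity. Its special fibre $Y^2=tT^2$ is geometrically a double line. It contributes $1/2$ to the exponent, just as a pair of conjugate lines would.

\subsection{Proof of Theorem \ref{thm:ED}}
For large $d$, let $\mu_d$ be the uniform probability measure on the points counted by $N(\B,q^d)$. Let $\mu$ be the probability measure proportional to $\tau_\B$. By Theorem~\ref{thm:main} and \eqref{eq:tamagawa}, we have $\mu_d(W)\to\mu(W)$ for every basic $W$. The indicator functions of basic sets span a dense subspace of the continuous functions on the compact space $\prod_v\PP^n(k_v)$. Hence $\mu_d\to\mu$ weakly, and the first assertion follows from the portmanteau theorem.

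For the second, suppose that a basic set $W$ meets $\prod_vZ_v$. Then $c(\B,W)>0$, so $W$ contains a rational point at which $\B$ vanishes.\qed

\end{document}
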